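\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Displaying $k$-blocks by unbalanced separations]{Displaying the $k$-blocks of a graph by its most unbalanced separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carmesin and Gollin proved Diestel's conjecture that the $k$-profiles of a finite graph can be distinguished efficiently by a canonical tree-decomposition that has every separable $k$-block as a part.

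We give a short proof from first principles, in which the decomposition is defined in a single step: among the suitable separations of least order, take all those whose sides differ most in size. Applied to one order at a time, the same rule proves the general form of their theorem, for robust profiles of different orders.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Tangles} and \emph{$k$-blocks} are two ways of describing the highly connected regions of a graph, and \emph{$k$-profiles} include both. Robertson and Seymour~\cite{RS} showed that the maximal tangles of a finite graph can be told apart by a single tree-decomposition. Tree-decompositions of this kind that are \emph{canonical}, that is, invariant under the automorphisms of the graph, were later found for blocks~\cite{CDHS} and for profiles~\cite{canon1,DHL}.

In these decompositions, the part containing a $k$-block may contain many other vertices. Call a $k$-block \emph{separable} if it is a part of at least one tree-decomposition of adhesion less than~$k$. Diestel conjectured that the surplus vertices can be avoided for all separable $k$-blocks at once (see~\cite{canon2}), and Carmesin and Gollin~\cite{CG} confirmed this.

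\begin{thmintro}\label{thm:fixed}
Let $G$ be a finite graph and $k$ a positive integer. There is a canonical tree-decomposition of $G$ of adhesion less than $k$ such that any two distinct $k$-profiles are distinguished efficiently, and each separable $k$-block is a part and is included in no other part.
\end{thmintro}

They also obtained a version for all orders simultaneously.

\begin{thmintro}\label{thm:maximal}
Let $G$ be a finite graph. There is a canonical tree-decomposition of $G$ such that any two distinct maximal robust profiles are distinguished efficiently, and each separable block that induces a maximal robust profile is a part and is included in no other part.
\end{thmintro}

Both follow from \cite[Theorem~4.8]{CG}, which is Theorem~\ref{thm:main} below. The purpose of this paper is to give a simpler proof of these three results.

The known proofs combine two decompositions. Carmesin and Gollin first display the blocks, and then apply the canonical decomposition theorem for profiles to the torsos. Albrechtsen~\cite{Alb} found a much shorter proof that proceeds in the opposite order. She starts from the decomposition theorem for profiles, uses that its separations are tight, and refines each part containing a separable block with the help of a characterisation of such blocks from~\cite{CG}. Her method also applies to locally finite graphs, which ours does not.

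Our proof uses none of these results, and it involves no torsos, refinement or gluing. The decomposition in Theorem~\ref{thm:fixed} has two kinds of task: to distinguish two $k$-profiles, and to cut a vertex off from a separable $k$-block. We treat them alike.
\begin{quote}
\emph{For each task, consider the separations $(A,B)$ of least order that perform it, and select all those that maximise $(\abs A-\abs B)^2$.}
\end{quote}
The selection is evidently canonical, and the strict convexity of the square prevents the selected separations from crossing. So the decomposition theorem for profiles is proved along the way, by the same argument that displays the blocks.

The closest predecessor of this approach is the one-step construction of Carmesin and Kurkofka~\cite{CK} for tangles, which selects separations that cross as few others as possible. Lemma~\ref{lem:corner} is a variant of their entanglement axiom, and Lemmas~\ref{lem:matrix} and~\ref{lem:nested} condense their analysis of corners. Selecting from a family of candidate sets is also the viewpoint of Elbracht, Kneip and Teegen~\cite{EKT}. Tie-breakers go back to~\cite{RS} (see also~\cite{BD}), where they are not canonical, and Grohe and Schweitzer~\cite{GS} obtain canonicity by repeatedly choosing inclusion-minimal sides. What appears to be new here is the tie-breaker $(\abs A-\abs B)^2$, and the observation that cutting a vertex off from a block obeys the same corner rule as distinguishing two profiles.

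Section~\ref{sec:prelim} contains the definitions and, for completeness, proofs of the two standard facts that we need. The selection rule is analysed in Section~\ref{sec:construction}. In Section~\ref{sec:proof} we deduce the theorems, and show by an example that profiles of different orders require the rule to be applied one order at a time.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite graph with vertex set $V$, and $n:=\abs V$. Our notions of profile and robustness are those of~\cite{CG}.

\subsection{Separations}

A \emph{separation} is a pair $s=(A,B)$ with $A\cup B=V$ such that no edge joins $A\sm B$ to $B\sm A$. It has \emph{sides} $A$ and $B$, \emph{separator} $A\cap B$, \emph{order} $\abs s:=\abs{A\cap B}$ and \emph{inverse} $s^*:=(B,A)$. It is \emph{proper} if neither side is~$V$. We write $(A,B)\le(C,D)$ if $A\se C$ and $B\supseteq D$. Inversion reverses this partial order. The \emph{imbalance}
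\[
  \delta(A,B):=\abs A-\abs B
\]
satisfies $\delta(s^*)=-\delta(s)$, and $\delta(s)<\delta(t)$ whenever $s<t$.

Two separations $s$ and $t$ are \emph{nested} if $s$ is comparable with $t$ or with~$t^*$; otherwise they \emph{cross}. A separation is \emph{nested with} a set if it is nested with all its elements. A set of separations is \emph{nested} if no two of its elements cross, \emph{symmetric} if it is closed under inversion, and \emph{canonical} if it is invariant under the automorphisms of~$G$.

The supremum of $s=(A,B)$ and $t=(C,D)$ is the separation $s\vee t:=(A\cup C,B\cap D)$. The \emph{corners} of $s$ and $t$ are the entries of the matrix
\[
  \begin{pmatrix} s\vee t & s\vee t^*\\ s^*\vee t & s^*\vee t^*\end{pmatrix},
\]
and we shall speak of its rows, its columns and its two diagonals. As $\abs s=\abs A+\abs B-n$, the orders on either diagonal sum to $\abs s+\abs t$:
\begin{equation}\label{eq:modular}
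  \abs{s\vee t}+\abs{s^*\vee t^*}=\abs s+\abs t=\abs{s\vee t^*}+\abs{s^*\vee t}.
\end{equation}
Note also that
\begin{equation}\label{eq:separator}
  \text{if $A\cap B\se D$, then the separator of $s\vee t$ includes that of $s$.}
\end{equation}

The following well-known lemma~\cite[Lemma~2.2]{CDHS} matters only when we consider profiles of different orders.

\begin{lemma}\label{lem:fish}
If $s$ and $t$ cross, then their corners are nested with $s$, with $t$, and with every separation $u$ that is nested with both.
\end{lemma}

\begin{proof}
The first two assertions are clear. After inverting some of $u,s,t$, we may assume that $u\le s$, and that $u\le t$ or $u^*\le t$. The latter would give $t^*\le u\le s$, so $u\le t$. Hence $u$ lies below $s\vee t$, $s\vee t^*$, $s^*\vee t$ and $(s^*\vee t^*)^*$.
\end{proof}

\subsection{Tree-decompositions}

A \emph{tree-decomposition} of $G$ consists of a tree $T$ and \emph{parts} $V_x\se V$, one for each node $x$, such that $G=\bigcup_x G[V_x]$ and the nodes whose parts contain any given vertex span a subtree. An oriented edge $xy$ of $T$ \emph{induces} the separation $(A,B)$ in which $A$ and $B$ are the unions of the parts in the components of $T-xy$ containing $x$ and~$y$, respectively. Its separator is $V_x\cap V_y$. The \emph{adhesion} is the largest order of an induced separation. The decomposition is \emph{canonical} if for every automorphism $\varphi$ of $G$ there is an automorphism $\psi$ of $T$ with $\varphi(V_x)=V_{\psi(x)}$ for all~$x$.

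Our second standard fact is a form of \cite[Theorem~4.8]{CDHS}.

\begin{lemma}\label{lem:tree}
For every canonical, symmetric and nested set $N$ of proper separations there is a canonical tree-decomposition $\Tcal(N)$ that induces exactly the separations in~$N$.
\end{lemma}

\begin{proof}
Let $R:=\{s\in N\mid\delta(s)\le0\}$. If $s=(A,B)$ and $t=(C,D)$ in $R$ are incomparable, then $s\le t^*$, because $\delta(s)\le0\le\delta(t^*)$ rules out $t^*<s$. So $A\se D$, and no proper separation $(E,F)$ lies below both $s$ and $t$, since it would satisfy $E\se A\se D\se F$. Thus the elements of $R$ above any given one form a chain, and $R\cup\{(V,\emptyset)\}$ is ordered as a tree $T$ with the root $(V,\emptyset)$ at the top.

Give a node $x=(A,B)$ with children $(C_i,D_i)$ the part $V_x:=A\cap\bigcap_i D_i$. Then $A\cap B\se V_x$, and $G[A]$ is the union of $G[V_x]$ and the graphs $G[C_i]$. Each $C_i$ meets $V_x$ in exactly $C_i\cap D_i$, and meets any other $C_j$ only within this set. By induction from the leaves, the subtree rooted at $x$ therefore gives a tree-decomposition of $G[A]$. The edge from $(C_i,D_i)$ to $x$ induces a separation with first side $C_i$ and separator $C_i\cap D_i$, which is $(C_i,D_i)$. Every automorphism of $G$ acts on $R$, and hence on $T$, as required.
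\end{proof}

\subsection{Profiles}

A \emph{$k$-profile} is a set $P$ of separations of order less than $k$ that contains exactly one of $s$ and $s^*$ whenever $\abs s<k$, and satisfies
\begin{itemize}
  \item[(P1)] if $s\le t\in P$ and $\abs s<k$, then $s\in P$;
  \item[(P2)] if $s,t\in P$, then $(s\vee t)^*\notin P$.
\end{itemize}
We say that $P$ \emph{orients} the separations of order less than~$k$. A \emph{profile} is a $k$-profile for some~$k$. No profile contains a separation $(V,X)$: by (P1) it would contain $(X,V)$, contrary to (P2) with $s=t=(V,X)$.

A separation $s$ \emph{distinguishes} two profiles if one contains $s$ and the other contains~$s^*$. Such a separation is therefore proper. It distinguishes them \emph{efficiently} if no separation of smaller order distinguishes them, and a tree-decomposition does so if it induces such a separation. By (P1),
\begin{equation}\label{eq:distinguish}
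  \text{if $s^*\in Q$, $\;s\le u\in P$ and $\abs u\le\abs s$, then $u$ distinguishes $P$ and $Q$.}
\end{equation}
A set of profiles is \emph{distinguishable} if any two of its elements are distinguished by some separation, and \emph{canonical} if the automorphisms of $G$ permute it.

A $k$-profile $P$ is \emph{$r$-robust} if, for all $s\in P$ and all separations $t$ with $\abs t\le r$, one of $s\vee t$ and $s\vee t^*$ lies in $P$ or has order at least $k-1$.\footnote{Our proofs remain valid if $k-1$ is replaced by $\abs s$, which gives the weaker requirement used in~\cite{Alb}.} It is \emph{robust} if it is $r$-robust for every~$r$. A \emph{maximal robust} profile is a robust profile not properly included in another.

A \emph{$k$-block} is a maximal set $b$ of at least $k$ vertices that is included in a side of every separation of order less than~$k$. This side is unique, as $\abs b\ge k$, and $b$ \emph{induces} the $k$-profile
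\[
  P_k(b):=\{(A,B)\mid \abs{A\cap B}<k\text{ and }b\se B\}.
\]
A \emph{block} is a $k$-block together with the number~$k$.

\section{Construction methods}\label{sec:construction}

\subsection{Weighing separations}

Define the \emph{weight} of a separation $s$ as
\[
  w(s):=(n^2+1)\abs s-\delta(s)^2.
\]
It is invariant under inversion and under automorphisms. Since $\delta(s)^2\le n^2$, a separation of larger order always has larger weight.

\begin{lemma}\label{lem:strict}
If $s$ and $t$ cross, then the weights on either diagonal of their matrix of corners sum to less than $w(s)+w(t)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $s\vee t$ and $s^*\vee t^*$. Put $\alpha:=\delta(s)$, $\beta:=\delta(t)$ and $\gamma:=\delta(s\vee t)$. Inclusion--exclusion gives $\delta(s^*\vee t^*)=\gamma-\alpha-\beta$. As $s$ and $t$ are incomparable, $\gamma$ exceeds both $\alpha$ and $\beta$. So by \eqref{eq:modular},
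\begin{align*}
  w(s)+w(t)-w(s\vee t)-w(s^*\vee t^*)
  &=\gamma^2+(\gamma-\alpha-\beta)^2-\alpha^2-\beta^2\\
  &=2(\gamma-\alpha)(\gamma-\beta)>0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:matrix}
If every row of a real $2\times2$ matrix has an entry at least $\sigma$, and every column has an entry at least $\tau$, then one of its two diagonals has sum at least $\sigma+\tau$.
\end{lemma}

\begin{proof}
We may assume that $\sigma\le\tau$. Pick an entry at least $\tau$ in each column. If these two form a diagonal, we are done. Otherwise they fill a row, and one of them forms a diagonal with an entry at least $\sigma$ in the other row.
\end{proof}

\subsection{Selecting separations}

Fix a canonical distinguishable set $\Pcal$ of profiles, and let $\Bcal$ be the set of separable blocks whose induced profiles lie in~$\Pcal$. The \emph{tasks} are the following symmetric sets of separations.
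\begin{itemize}
  \item For distinct $P,Q\in\Pcal$, the set $S(P,Q)$ of separations that distinguish them. The \emph{profiles of} this task are $P$ and~$Q$.
  \item For a $k$-block $b\in\Bcal$ and a vertex $v\notin b$, the set $S(b,v)$ of separations $(A,B)$ with $A\cap B\se b\se B$ and $v\in A$, together with their inverses. The only \emph{profile of} this task is $P_k(b)$.
\end{itemize}
The \emph{order} of a task is the least order of its elements, and the elements of this order are \emph{efficient}.

The task $S(b,v)$ has an element of order less than~$k$. Indeed, take a tree-decomposition of adhesion less than $k$ with a part $V_x=b$, and consider the edge at $x$ that leads towards a part containing~$v$. Such an element is proper, since one side misses $v$ and only one side includes~$b$. So the efficient elements of every task are proper, and are oriented by the profiles of that task.

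The next lemma is the reason why the two kinds of task can be treated alike.

\begin{lemma}\label{lem:corner}
Let $S$ be a task, let $s\in S$, and let $t$ be a separation oriented by the profiles of~$S$. Then one of $s\vee t$ and $s\vee t^*$ lies in $S$ or has larger order than~$s$.
\end{lemma}

\begin{proof}
Suppose that both have order at most~$\abs s$. If $S=S(P,Q)$, we may assume that $s,t\in P$. Then $s\vee t\in P$ by (P2), and so $s\vee t\in S$ by \eqref{eq:distinguish}.

Now let $S=S(b,v)$, and write $s=(A,B)$ and $t=(C,D)$. We may assume that $b\se D$. By \eqref{eq:separator}, the separator of $s\vee t=(A\cup C,B\cap D)$ includes $A\cap B$, and hence equals it. If $b\se B$ and $v\in A$, this shows that $s\vee t\in S$. Otherwise $b\se A$ and $v\in B$. The separator of $s\vee t^*=(A\cup D,B\cap C)$ is also included in $A\cap B\se b$, because $B\cap C\cap D$ lies in the separator of $s\vee t$. Both corners include $b$ in their first side, and one of them contains $v$ in its second side. That corner lies in~$S$.
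\end{proof}

\begin{lemma}\label{lem:nested}
Let $M$ be a set of separations, and let $S$ and $S'$ be tasks. Let $s$ have least weight among the elements of $S$ nested with~$M$, and let $t$ have least weight among the elements of $S'$ nested with~$M$. If the profiles of $S$ and $S'$ orient both $s$ and $t$, then $s$ and $t$ are nested.
\end{lemma}

\begin{proof}
Suppose they cross. Their corners are nested with $M$ by Lemma~\ref{lem:fish}. So a corner that lies in $S$ or has larger order than $s$ has weight at least $w(s)$. Lemma~\ref{lem:corner}, applied to $s$ and to $s^*$, finds such a corner in each row. In the same way, each column has a corner of weight at least $w(t)$. By Lemma~\ref{lem:matrix}, this contradicts Lemma~\ref{lem:strict}.
\end{proof}

\begin{lemma}\label{lem:display}
Let $N$ be as in Lemma~\ref{lem:tree}. Suppose that $N$ contains an efficient element of every task, and that each $b\in\Bcal$ is included in exactly one side of each separation in~$N$. Then $\Tcal(N)$ distinguishes any two profiles in $\Pcal$ efficiently, and each $b\in\Bcal$ is a part and is included in no other part.
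\end{lemma}

\begin{proof}
The first assertion is immediate. Given $b\in\Bcal$, direct every edge of the tree $T$ of $\Tcal(N)$ towards the side that includes~$b$, and let $x$ be a sink. A vertex outside $V_x$ occurs in only one component of $T-x$, and so is missing from the side to which the edge from that component to $x$ points. Hence $b\se V_x$. No other part includes~$b$, as otherwise both sides of some induced separation would.

For each $v\notin b$, the task $S(b,v)$ provides $(A,B)\in N$ with $b\se B$ and $v\notin B$. The part $V_x$ is included in a side of $(A,B)$, which must be $B$ since $b\not\se A$. Thus $V_x=b$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $\Pcal$ be the set of all $k$-profiles, so that $\Bcal$ is the set of separable $k$-blocks. Let $N$ consist of all elements of least weight of every task. This set is canonical and symmetric. Its elements are efficient, and hence are proper and of order less than~$k$. So every profile in $\Pcal$ orients them, and every $k$-block is included in exactly one side of each. By Lemma~\ref{lem:nested} with $M=\emptyset$, the set $N$ is nested. By Lemma~\ref{lem:display}, $\Tcal(N)$ is as required.
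\end{proof}

We turn to profiles of different orders. Assume that every profile in $\Pcal$ is an $r$-robust $\ell$-profile for some $\ell\le r+1$, so that all tasks have order at most~$r$. Two more lemmas are needed, because a profile need no longer orient every selected separation.

\begin{lemma}\label{lem:side}
Let $t$ be an efficient element of a task~$S$. Suppose that every task $S(P,Q)$ of order less than $\abs t$ has an efficient element nested with~$t$. Then each $b\in\Bcal$ is included in exactly one side of~$t$.
\end{lemma}

\begin{proof}
Let $b$ be a $k$-block; we may assume that $k\le\abs t$. Let $Q$ be a profile of~$S$. As $Q$ orients $t$, it differs from $P_k(b)$, and the task $S(P_k(b),Q)$ has order less than~$k$. So there is a separation $u=(E,F)$ nested with $t$ such that $u\in P_k(b)$ and $u^*\in Q$. Note that $\abs u<\abs t$. Inverting $t$ if necessary, we may assume that $t=(C,D)$ is comparable with~$u$. If $t\le u$, then $b\se F\se D$, while $b\not\se C$ because $C\se E$, and we are done.

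Suppose that $u\le t$. If $S=S(Q,Q')$, then $u^*\in Q'$ as well, since $t$ is efficient. By (P1), both $Q$ and $Q'$ then contain $t^*$, a contradiction. If $S=S(b',v)$, then $u^*\in Q$ means that $b'\se E$. So $C\cap D\se b'\cap D\se E\cap F$, contrary to $\abs u<\abs t$.
\end{proof}

The second lemma adapts the usual uncrossing argument for robust profiles (compare~\cite{CG,EKT}).

\begin{lemma}\label{lem:extend}
Let $S$ be a task of order~$m$. Let $M$ be a symmetric nested set of efficient elements of tasks of order less than~$m$, containing an efficient element of each such task. Then some efficient element of $S$ is nested with~$M$.
\end{lemma}

\begin{proof}
Choose an efficient $t\in S$ that crosses as few elements of $M$ as possible, and consider any $s\in M$ that crosses~$t$. By Lemma~\ref{lem:fish}, every corner of $s$ and $t$ crosses fewer elements of $M$ than $t$ does, so none is an efficient element of~$S$. The profiles of $S$ orient~$s$. Hence Lemma~\ref{lem:corner}, applied to $t$ and to $t^*$, finds a corner of order at least $m+1$ in each column. By \eqref{eq:modular} and Lemma~\ref{lem:matrix}, some row has no corner of order at least~$\abs s$. Inverting $s$ if necessary, we obtain
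\begin{equation}\label{eq:small}
  \abs{s\vee t}<\abs s\quad\text{and}\quad\abs{s\vee t^*}<\abs s.
\end{equation}

Suppose that $s$ is an efficient element of a task $S(P,Q)$, with $s\in P$ say. As $P$ is $r$-robust and $\abs t\le r$, one of the two corners in \eqref{eq:small} lies in~$P$. By \eqref{eq:distinguish} it distinguishes $P$ and $Q$, contrary to the efficiency of~$s$.

So $t$ is nested with all elements of $M$ of this kind, and Lemma~\ref{lem:side} applies to~$t$. Any $s\in M$ that crosses $t$ must lie in a task $S(b,v)$. But then its separator is included in $b$, and hence in a side of~$t$. By \eqref{eq:separator}, this contradicts \eqref{eq:small}.
\end{proof}

\begin{construction}\label{constr}
Let $N_0:=\emptyset$. For $m=0,\dots,r$, obtain $N_{m+1}$ from $N_m$ by adding, for every task of order~$m$, all separations of least weight among those of its elements that are nested with~$N_m$.
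\end{construction}

\begin{theorem}\label{thm:main}
Let $G$ be a finite graph and $r\in\mathbb N$. Let $\Pcal$ be a canonical distinguishable set of profiles, each an $r$-robust $\ell$-profile for some $\ell\le r+1$. There is a canonical tree-decomposition of $G$ of adhesion at most $r$ such that any two profiles in $\Pcal$ are distinguished efficiently, and each separable block whose induced profile lies in $\Pcal$ is a part and is included in no other part.
\end{theorem}

\begin{proof}
The sets $N_m$ of Construction~\ref{constr} are canonical and symmetric. We show by induction that $N_m$ is a nested set of efficient elements of tasks of order less than~$m$, containing an efficient element of each such task. This holds for $m=0$. If it holds for~$m$, then by Lemma~\ref{lem:extend} every task of order $m$ contributes to $N_{m+1}$, and contributes only efficient elements. These all have order~$m$, so they are oriented by the profiles of every task of order~$m$. They are nested with each other by Lemma~\ref{lem:nested}, and with $N_m$ by construction. This completes the induction.

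Thus $N:=N_{r+1}$ is a nested set of proper separations of order at most $r$ that contains an efficient element of every task. Lemma~\ref{lem:side} applies to each $t\in N$, and so $\Tcal(N)$ is as required by Lemma~\ref{lem:display}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
If no separation distinguishes two profiles, then one includes the other. So the maximal robust profiles form a canonical distinguishable set, and Theorem~\ref{thm:main} applies with $r$ large enough.
\end{proof}

In Theorem~\ref{thm:main} we cannot simply select the elements of least weight of all tasks at once.

\begin{example}
Take cliques $K$ and $L$ with $\abs K=7$, $\abs L=5$ and $\abs{K\cap L}=3$. Let $x\in K\sm L$ and $L\sm K=\{y,z\}$, and add a vertex $a$ adjacent to $x$, $y$ and~$z$. Then $K$ and $L$ are $5$-blocks, and $b:=\{a,x,y,z\}$ is a separable $4$-block. Let $\Pcal$ consist of their three profiles; this set is canonical and distinguishable.

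The profiles of $K$ and $L$ are robust, since a clique is included in a side of every separation. So is $P_4(b)$. Indeed, let $(A,B)\in P_4(b)$, and suppose that $(A\cup C,B\cap D)$ and $(A\cup D,B\cap C)$ both include $b$ in their first side. Then $\emptyset\ne b\sm A\se C\cap D$, so their orders sum to at least $\abs{b\cap D}+\abs{b\cap C}\ge5$, and one of them has order at least~$3$.

Up to inversion, the only efficient element of any task $S(b,v)$ is $s:=(K\cup L,b)$, and the only separations distinguishing $P_5(K)$ and $P_5(L)$ are
\[
  t:=(K\cup\{a\},L\cup\{a\})\quad\text{and}\quad t':=(K,L\cup\{a,x\}).
\]
Both have order~$4$, and $w(t)<w(t')$ since $\delta(t)=2$ and $\delta(t')=0$. But $t$ crosses~$s$, because neither of its sides includes the separator $\{x,y,z\}$ of~$s$. Construction~\ref{constr} selects $s$ first, and then~$t'$.
\end{example}

\end{document}
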